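\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\spn}{\pi_{n}^{Sp}}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\st}{\operatorname{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Higher Spanier groups and the shape kernel:\\ a short proof by discontinuous lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical homomorphism $\Psi_n:\pi_n(X,x_0)\to\check{\pi}_n(X,x_0)$ records what maps to polyhedra can see of a homotopy group. Aceti and Brazas proved that its kernel is the $n$-th Spanier group whenever $X$ is paracompact, Hausdorff, and $LC^{n-1}$. We give a short elementary proof. A null-homotopy in a nerve is lifted, point by point, to a discontinuous function into $X$, which is then made continuous on the $n$-cells of a cubical grid. Simplicial approximation, star refinements, and the Hurewicz theorem are not needed. The same lemma quickly yields the Aceti--Brazas criterion for $\Psi_n$ to be an isomorphism.
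\end{abstract}

\section{Introduction}

A locally complicated space $X$ can be studied through its maps to the nerves of its open covers. On homotopy groups, these maps assemble into a homomorphism $\Psi_n:\pi_n(X,x_0)\to\check{\pi}_n(X,x_0)$ to the \v{C}ech homotopy group. One would like to describe the classes lost in this process, which form the \textit{shape kernel} $\ker(\Psi_n)$, by looking only inside $X$.

Small spheres are the natural candidates. For an open cover $\scru$, let $\spn(\scru,x_0)$ be the subgroup generated by path-conjugates of $n$-spheres lying in members of $\scru$, and let $\spn(X,x_0)$ be the intersection of these subgroups. For $n=1$, the construction comes from Spanier's treatment of covering spaces \cite{Spanier}; see also \cite{FRVZ}. The higher groups were introduced by Bahredar, Kouhestani, and Passandideh \cite{BKP}. The inclusion $\spn(X,x_0)\subseteq\ker(\Psi_n)$ is proved in \cite[Prop.~4.8]{FZ} for $n=1$ and in \cite[Theorem 4.14]{BKP} in general. Brazas and Fabel \cite{BF} obtained equality for $n=1$ when $X$ is paracompact, Hausdorff, and locally path connected.

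Recall that $X$ is $LC^{n-1}$ if each neighborhood $O$ of each point contains a neighborhood $W$ of that point such that, for $1\leq k\leq n$, all maps $\partial I^k\to W$ extend to maps $I^k\to O$. Our purpose is to give a simpler proof of the following theorem of Aceti and Brazas.

\begin{theorem}[{\cite[Theorem 1.1]{AB}}]\label{main}
For every $n\geq 1$ and every paracompact Hausdorff $LC^{n-1}$ space $X$ with basepoint $x_0$, we have $\spn(X,x_0)=\ker(\Psi_n)$.
\end{theorem}

The only earlier proof for general $n$ that we know of is the one in \cite{AB}, on which recent work such as \cite{SM} relies. It replaces a null-homotopy in a nerve by a simplicial approximation, transfers the vertices to $X$, and extends over skeleta along a chain of $2n+1$ barycentric-star refinements of two alternating kinds. A homology computation and the Hurewicz theorem then produce an element of the Spanier group, with the case $n=1$ of this step quoted from \cite{BF}.

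We keep the plan of bringing a null-homotopy back from the nerve one dimension at a time. Induction of this kind also appears in work of Kozlowski and Segal \cite{KS} and goes back to Lefschetz's partial realizations \cite{Lefschetz}. The simplification comes from three changes.
\begin{enumerate}
\item A point of a nerve specifies a nonempty intersection of members of the cover. Choosing points in these intersections lifts the whole null-homotopy to a discontinuous function $F$ into $X$ with exactly the required boundary values. This replaces simplicial approximation and the accompanying estimates on the boundary.
\item When $F$ is modified to a function $G$, we keep track of the single implication $F(t)\in V\Rightarrow G(t)\in\lambda(V)$, where $\lambda$ is a projection between covers. Such implications compose, so there are no stars of sets to estimate, and one refinement per dimension suffices.
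\item On a cubical grid, the last step is just addition in $\pi_n$: cut a box in two. This treats all $n\geq 1$ together, without homology.
\end{enumerate}
The tools that remain are partitions of unity, Lebesgue numbers, and the homotopy extension property. Discontinuous functions have been used to describe shape by Felt \cite{Felt}, Sanjurjo \cite{Sanjurjo}, and Kieboom \cite{Kieboom}, and we borrow that point of view. The refinement in Lemma \ref{refine} adapts a standard construction with locally finite closed covers \cite[\S 5.1]{Engelking}.

The implication in (2) also identifies the image of the modified function in the nerve. In Section \ref{iso}, this gives a brief proof of the second theorem of \cite{AB}, which extends the theorem of \cite{KS} on $LC^n$ spaces. Here $X$ is called \textit{semilocally $\pi_n$-trivial} if it is covered by open sets $U$ for which all maps $S^n\to U$ are null-homotopic in $X$.

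\begin{theorem}[{\cite[Theorem 1.2]{AB}}]\label{second}
If the space $X$ in Theorem \ref{main} is also semilocally $\pi_n$-trivial, then $\Psi_n$ is an isomorphism.
\end{theorem}

\section{Preliminaries and Notation}

From now on, $n\geq 1$ and $X$ is a paracompact Hausdorff space with basepoint $x_0$. A \textit{map} is continuous, whereas a \textit{function} need not be. A function is \textit{continuous on} a subset if its restriction to that subset is continuous.

\subsection{Cubical grids}

Let $I=[0,1]$. A \textit{grid} on $I^d$ is a subdivision into $m^d$ congruent closed cubes. Its \textit{cells} are these cubes and all of their faces. We identify $S^n$ with $\partial I^{n+1}$, based at the origin $\mathbf{o}$.

\subsection{Nerves and shape homotopy groups}

By a \textit{cover} we mean a cover of $X$ by nonempty open sets, exactly one of which contains $x_0$. Any open cover has a refinement of this kind: keep one member containing $x_0$ and remove $x_0$ from the others. By cofinality, this convention does not affect the limits and intersections below.

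The nerve $|N(\scru)|$ of a cover $\scru$ is the polyhedron, with the weak topology, whose simplices are the finite subfamilies of $\scru$ with nonempty intersection. It is based at the vertex containing $x_0$. The open set $\st(U)$ consists of the points whose barycentric coordinate at the vertex $U$ is positive. For each cover, fix a partition of unity $(\phi_U)_{U\in\scru}$ whose closed supports $A_U\subseteq U$ form a locally finite family. Using the $\phi_U$ as barycentric coordinates gives the based \textit{canonical map} $p_\scru:X\to|N(\scru)|$, which satisfies $p_\scru^{-1}(\st(U))\subseteq U$.

If $\scrv$ refines $\scru$, a \textit{projection} is a function $\lambda:\scrv\to\scru$ with $V\subseteq\lambda(V)$ for all $V\in\scrv$. It induces a based simplicial map of nerves, also written $\lambda$. Up to based homotopy, this map does not depend on the projection chosen, and $\lambda\circ p_\scrv\simeq p_\scru$. One defines (see \cite{MS})
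\[
\check{\pi}_n(X,x_0)=\varprojlim_{\scru}\pi_n(|N(\scru)|),\qquad \Psi_n([f])=([p_\scru\circ f])_\scru .
\]
Thus $\ker(\Psi_n)=\bigcap_\scru\ker(p_{\scru\#})$.

\subsection{Lifts}

\begin{definition}
A \textit{lift} of a map $h:Z\to|N(\scru)|$ is a function $F:Z\to X$ such that, for all $t\in Z$ and $U\in\scru$,
\[h(t)\in\st(U)\ \Longrightarrow\ F(t)\in U.\]
\end{definition}

For example, any map $f:Z\to X$ is a lift of $p_\scru\circ f$. In general, we do not require that $p_\scru\circ F=h$.

\begin{lemma}\label{lift}
Let $h:Z\to|N(\scru)|$ be a map on a compact space $Z$.
\begin{enumerate}
\item For any $Y\subseteq Z$, every lift of $h|_Y$ extends to a lift of $h$.
\item If $g$ is a continuous lift of $h$, then $p_\scru\circ g$ and $h$ are homotopic relative to the set on which they agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $U$ with $h(t)\in\st(U)$ span a simplex, so they have a common point. For each $t\notin Y$, take such a point as the value at $t$.

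(2) Every vertex at which $h(t)$ or $p_\scru(g(t))$ has a positive coordinate contains $g(t)$, so these vertices span a simplex. Hence the straight-line homotopy stays in the nerve. It is continuous because, by compactness, it involves only finitely many vertices.
\end{proof}

\section{Higher Spanier Groups}

For a map $f:S^n\to X$ and a path $\alpha$ from $x_0$ to $f(\mathbf{o})$, let $[\alpha\ast f]\in\pi_n(X,x_0)$ denote the class obtained by moving the basepoint along $\alpha$. These are exactly the classes of the based maps freely homotopic to $f$.

\begin{definition}[\cite{BKP}]
The group $\spn(\scru,x_0)$ is the subgroup of $\pi_n(X,x_0)$ generated by all $[\alpha\ast f]$ such that $f(S^n)$ lies in a member of $\scru$. The \textit{$n$-th Spanier group} of $X$ is $\spn(X,x_0)=\bigcap_\scru\spn(\scru,x_0)$.
\end{definition}

Refining $\scru$ can only shrink $\spn(\scru,x_0)$. Also, $\pi_1(X,x_0)$ permutes the generators, so whether a class lies in $\spn(\scru,x_0)$ depends only on its free homotopy class. The next lemma is a cubical counterpart of \cite[Lemma 3.6]{AB}.

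\begin{lemma}\label{boxes}
Fix a grid on $I^{n+1}$. Suppose a function $G:I^{n+1}\to X$ with $G(\mathbf{o})=x_0$ is continuous on every $n$-cell and sends every cell into a member of $\scru$. Then $[G|_{\partial I^{n+1}}]\in\spn(\scru,x_0)$.
\end{lemma}

\begin{proof}
The union of the $n$-cells is path connected, and $G$ maps it continuously into the path component of $x_0$. A \textit{box} is a product of intervals that is a union of $(n+1)$-cells. We show, by induction on the number of these cells, that for each box $B$ the map $G|_{\partial B}$ is freely homotopic to a representative of an element of $\spn(\scru,x_0)$. For a single cell, this holds by definition.

After reordering coordinates, any larger box has the form $B=[a,c]\times D$ and is the union of smaller boxes $B_1=[a,b]\times D$ and $B_2=[b,c]\times D$. The subcomplex
\[J=(\{b\}\times D)\cup([a,c]\times\partial D)\]
of $\partial B_1\cup\partial B_2$ is contractible. By homotopy extension, we may deform $G|_{\partial B_1\cup\partial B_2}$ to a map sending $J$ to $x_0$. The two ends $\{a\}\times D$ and $\{c\}\times D$ now define classes $u,v\in\pi_n(X,x_0)$. With $D$ suitably oriented, the maps on $\partial B_1$, $\partial B_2$, and $\partial B$ represent $u^{-1}$, $v$, and $u^{-1}v$ up to free homotopy. The first two classes lie in $\spn(\scru,x_0)$ by induction, and hence so does the third.
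\end{proof}

The known inclusion in Theorem \ref{main} holds cover by cover.

\begin{lemma}\label{easy}
For every cover $\scru$, we have $\spn(\scru,x_0)\subseteq\ker(p_{\scru\#})$.
\end{lemma}

\begin{proof}
A map $f:S^n\to U$ with $U\in\scru$ is a continuous lift of the constant map at the vertex $U$. By Lemma \ref{lift}(2), $p_\scru\circ f$ is null-homotopic. So $p_{\scru\#}$ kills every generator $[\alpha\ast f]$.
\end{proof}

\section{Repairing Discontinuous Functions}

The $LC^{n-1}$ hypothesis enters through one choice of refinement.

\begin{lemma}\label{refine}
Suppose $X$ is $LC^{n-1}$. Every cover $\scru$ has a refinement $\scrw$ and a projection $\mu:\scrw\to\scru$ such that, for $W\in\scrw$ and $1\leq k\leq n$, every map $\partial I^k\to W$ extends to a map of $I^k$ into
\[W^+=\bigcap\{\mu(W')\mid W'\in\scrw,\ W'\cap W\neq\emptyset\}.\]
\end{lemma}

\begin{proof}
Recall that the supports $A_U\subseteq U$ are closed and locally finite, and that their interiors cover $X$. For $x\in X$, let $O_x$ be the intersection of the finitely many $U\in\scru$ with $x\in A_U$. Every sufficiently small open neighborhood $W$ of $x$ has the following properties:
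\begin{enumerate}[(a)]
\item $W$ lies in some $A_U$;
\item $W$ meets only those $A_U$ that contain $x$;
\item for $1\leq k\leq n$, every map $\partial I^k\to W$ extends to a map $I^k\to O_x$.
\end{enumerate}
These properties pass to subsets of $W$, so there is a cover $\scrw$ each of whose members has them for some $x$. Choose $\mu(W)$ with $W\subseteq A_{\mu(W)}$. Now fix $W\in\scrw$ and its point $x$. If $W'\in\scrw$ meets $W$, then so does $A_{\mu(W')}$, and (b) gives $O_x\subseteq\mu(W')$. Thus $O_x\subseteq W^+$, and (c) finishes the proof.
\end{proof}

\begin{lemma}[Repair]\label{repair}
Suppose $X$ is $LC^{n-1}$ and $0\leq k\leq n$. Every cover $\scru$ has a refinement $\scrv$ and a projection $\lambda:\scrv\to\scru$ with the following property. If a function $F:I^d\to X$ is continuous on $\partial I^d$ and sends every cell of some grid into a member of $\scrv$, then there is a function $G:I^d\to X$ such that
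\begin{enumerate}
\item $G=F$ on $\partial I^d$;
\item $G$ is continuous on every cell of dimension at most $k$;
\item $F(t)\in V\Rightarrow G(t)\in\lambda(V)$ for all $t\in I^d$ and $V\in\scrv$.
\end{enumerate}
In particular, by (3), $G$ sends every cell into a member of $\scru$.
\end{lemma}

\begin{proof}
For $k=0$, take $\scrv=\scru$, $\lambda=\mathrm{id}$, and $G=F$. For $k\geq 1$, take $\mu:\scrw\to\scru$ from Lemma \ref{refine}, apply the case $k-1$ to $\scrw$ to obtain $\nu:\scrv\to\scrw$, and put $\lambda=\mu\circ\nu$.

Given $F$, let $H$ be the function provided by the case $k-1$. For each $k$-cell $e\not\subseteq\partial I^d$, choose $W_e\in\scrw$ containing $H(e)$. Since $H$ is continuous on $\partial e$, we can redefine it on $e\setminus\partial e$ so that it becomes a map $e\to W_e^+$. The sets $e\setminus\partial e$ are disjoint from one another, from $\partial I^d$, and from the cells of lower dimension. So these changes define a function $G$ satisfying (1) and (2).

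For (3), suppose $F(t)\in V$, so that $H(t)\in\nu(V)$. If $G(t)=H(t)$, then $G(t)\in\nu(V)\subseteq\lambda(V)$. Otherwise, $t$ lies in one of the cells $e$ above. Then $\nu(V)$ meets $W_e$ at $H(t)$, and so $G(t)\in W_e^+\subseteq\mu(\nu(V))=\lambda(V)$.
\end{proof}

\section{A proof of Theorem \ref{main}}

As in \cite[Lemma 5.1]{AB}, the remaining inclusion holds with a refinement that does not depend on the homotopy class.

\begin{lemma}\label{hard}
If $X$ is $LC^{n-1}$, then every cover $\scru$ has a refinement $\scrv$ with $\ker(p_{\scrv\#})\subseteq\spn(\scru,x_0)$.
\end{lemma}

\begin{proof}
Take $\scrv$ from Lemma \ref{repair} with $k=n$. Let $f:\partial I^{n+1}\to X$ represent an element of $\ker(p_{\scrv\#})$, and extend $p_\scrv\circ f$ to a map $h:I^{n+1}\to|N(\scrv)|$. By Lemma \ref{lift}(1), $f$ extends to a lift $F$ of $h$. The Lebesgue number lemma gives a grid each of whose cells lies in some $h^{-1}(\st(V))$, and $F$ sends such a cell into $V$. Lemma \ref{repair} now gives an extension $G$ of $f$ that is continuous on every $n$-cell and sends every cell into a member of $\scru$. By Lemma \ref{boxes}, $[f]\in\spn(\scru,x_0)$.
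\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{easy} and \ref{hard},
\[\spn(X,x_0)=\bigcap_\scru\spn(\scru,x_0)=\bigcap_\scru\ker(p_{\scru\#})=\ker(\Psi_n).\qedhere\]
\end{proof}

\section{When is $\Psi_n$ bijective?}\label{iso}

On $I^n$, Lemma \ref{repair} with $k=n$ removes all discontinuities. This recovers \cite[Lemma 6.1]{AB}.

\begin{lemma}\label{dense}
Suppose $X$ is $LC^{n-1}$ and $(a_\scru)\in\check{\pi}_n(X,x_0)$. Then each $a_\scru$ lies in the image of $p_{\scru\#}$.
\end{lemma}

\begin{proof}
Take $\lambda:\scrv\to\scru$ from Lemma \ref{repair} with $k=n$. Represent $a_\scrv$ by a map $h:I^n\to|N(\scrv)|$ sending $\partial I^n$ to the basepoint, and choose a lift $F$ of $h$ with $F(\partial I^n)=\{x_0\}$. Repairing $F$ on a sufficiently fine grid gives a map $G:(I^n,\partial I^n)\to(X,x_0)$. If $\lambda(h(t))\in\st(U)$, then $h(t)\in\st(V)$ for some $V$ with $\lambda(V)=U$, so $F(t)\in V$ and $G(t)\in U$. Thus $G$ is a continuous lift of $\lambda\circ h$, and Lemma \ref{lift}(2) gives $p_{\scru\#}([G])=[\lambda\circ h]=a_\scru$.
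\end{proof}

The deduction of Theorem \ref{second} from these lemmas follows \cite{AB}.

\begin{proof}[Proof of Theorem \ref{second}]
By hypothesis, $\spn(\scru,x_0)$ is trivial for some cover $\scru$. Lemma \ref{hard} gives a cover $\scrv$ for which $p_{\scrv\#}$ is injective, so $\Psi_n$ is injective. Given $a\in\check{\pi}_n(X,x_0)$, use Lemma \ref{dense} to choose $g_\scrw\in\pi_n(X,x_0)$ with $p_{\scrw\#}(g_\scrw)=a_\scrw$ for each cover $\scrw$. Whenever $\scrw$ refines $\scrv$, we have $p_{\scrv\#}(g_\scrw)=a_\scrv$ and hence $g_\scrw=g_\scrv$. Such covers are cofinal, so $\Psi_n(g_\scrv)=a$.
\end{proof}

\section{An Example}

\begin{example}
Even when $X$ is a manifold and the members of $\scru$ are contractible, the lifts in Lemma \ref{lift}(1) cannot always be continuous, and one cannot take $\scrv=\scru$ in Lemma \ref{hard}. Let $X=S^n$, and let $\scru$ consist of the complement of $x_0$ and the complement of one other point (compare \cite[\S 3]{BF} for $n=1$). Then $\spn(\scru,x_0)$ is trivial. The nerve is an edge, so $\ker(p_{\scru\#})=\pi_n(S^n)\neq 0$. Lifting a null-homotopy extends the identity of $S^n$ to a function on $I^{n+1}$ that sends every cell of some grid into a member of $\scru$. By Lemma \ref{boxes}, no such function is continuous on all of the $n$-cells.
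\end{example}

\end{document}
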